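\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title{Circle Actions on Exotic Spheres of Greek Letter Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth circle actions on all exotic spheres of the $\gamma$-family, $p\ge 7$. We also do so on an infinite subfamily of every Greek letter family of height two, $p\ge5$, and of height three, $p\ge 7$.
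\end{abstract}

\maketitle

A homotopy sphere that bounds a parallelizable manifold can be described by plumbing, or as a Brieskorn variety, and a smooth circle action is then visible. Most of the remaining ones, the \textit{very exotic} spheres, are known only through their classes in the cokernel of $J$. It is an old question of W.-C.~Hsiang and W.-Y.~Hsiang \cite{HH}, taken up by Schultz \cite{Sc}, whether every exotic sphere admits a non-trivial smooth circle action.

Early examples are due to Bredon, Schultz and Joseph \cite{Bre,Sc,J}. Schultz and Stolz \cite{St} related actions on exotic spheres to Mahowald invariants, and this was developed further in \cite{Q,BoQ}. In particular, the computation of Mahowald and Ravenel \cite{MR} takes care of the primary $\beta$-family (cf.\ \cite{Q}). Free actions are studied in \cite{BaQ}. For the cyclic group $C_p$, actions on almost all members of any periodic family were recently obtained in \cite{ERS}.

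We do not settle the general question, but we answer it for the next Greek letter family. For $p\ge7$ and every $t\ge1$, the very exotic sphere of order $p$ representing $\gamma_t$ admits a smooth effective circle action (Theorem \ref{t:gamma}). The same holds for the family defined by \textit{any} generalized Moore spectrum of type two, $p\ge5$, or of type three, $p\ge7$, once its self map has been replaced by a suitable power (Theorem \ref{t:periodic}). This covers divided $\beta$-elements of order $p^i$ for every $i$ (Corollary \ref{c:beta}). All of these actions have exactly three isotropy groups, and are linear near the non-free orbits.

Our starting point is the relation $[p](x)\equiv v_{h-1}x^{p^{h-1}}+v_hx^{p^h}+\cdots$ modulo $(p,\dots,v_{h-2})$, which also underlies the chromatic picture of Mahowald invariants in \cite{MR}. We realize it by a circle equivariant self map of a finite complex, so that no Mahowald invariant has to be computed. The arguments of Hopkins and Smith \cite{HS} then carry this self map over to other complexes. For finite groups there is a general theory of equivariant self maps, see \cite{BC,BHLM}, but we will not need it.

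\section{Surgery along free orbits}

We begin by fixing notation. Throughout, $p$ is an odd prime, $q=2p-2$, and $T$ is the circle group. Let $L$ be the standard complex representation of $T$, and $L^p$ its $p$-th tensor power.

All spectra are $p$-local. Equivariant stable maps are taken in the Borel sense, i.e., in the homotopy category of spectra with a $T$-action, and ordinary spectra are given the trivial action. A \textit{twist} of $G$ is a spectrum $S^E\wedge G$, where $E$ is a virtual sum of copies of $L$, $L^p$ and $\R$. A map $S^E\wedge G\to G'$ has \textit{degree} $E$, and we suppress twists in compositions. The inclusions
\[
a\colon S^0\to S^L,\qquad e\colon S^0\to S^{L^p}
\]
define natural self maps of all objects, and hence commute with all maps. Self maps will have even dimensional degree. For such $E$ the interchange of $S^E\wedge S^E$ is homotopic to the identity, so no signs occur. Since the fiber of $a$ is $T_+$, a map is divisible by $a$ if and only if its underlying map is null.

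Let $n\ge5$, $n\not\equiv3 \bmod 4$, and let $\alpha\in\pi_n^s$ have $p$-power order. In these dimensions $bP_{n+1}$ has order at most two, and the image of $J$ has no odd torsion. Thus by \cite{KM} there is a unique homotopy sphere $\Sigma_\alpha$ of odd order which can be framed so as to represent $\alpha$. It has the same order as $\alpha$, and is very exotic when $\alpha\ne0$.

The following is in the spirit of the constructions in \cite{Sc,St}. We include a proof, since we need it for actions that are not semifree.

\begin{proposition}\label{p:surgery}
Let $V=mL\oplus W$ and $W=AL^p\oplus\R^b$, where
\[
A,b\ge1,\qquad \dim W+3\le 2m,\qquad n=\dim V\not\equiv3\bmod4 .
\]
Let $R$ be a finite $p$-torsion spectrum, $g\colon R\to S^0$ a map, and $y\colon S^V\to R$ an equivariant map with $ya^k=0$ for some $k$. If $\alpha\in\pi_n^s$ is the underlying class of $gy$, then $\Sigma_\alpha$ admits a smooth $T$-action. Its $C_p$-fixed set is the linear sphere $S^W$, with normal bundle $S^W\times mL$, and the action is free elsewhere.
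\end{proposition}

\begin{proof}
By a \textit{$V$-framing} of a $T$-manifold $P$ we mean an equivariant isomorphism $TP\oplus\R^i\cong P\times(V\oplus\R^i)$. When the action is free, this is the same as a stable isomorphism of $T(P/T)\oplus\R$ with the bundle $P\times_TV$, which is pulled back from $\CP^\infty$.

By assumption, $y$ factors through the cofiber $S^{V-kL+1}\wedge S(kL)_+$ of $a^k$. Thus $gy$ comes from a stable cohomotopy class $\xi$ of the Thom spectrum $(\CP^{k-1})^{V-kL+1}$. Since $\xi$ factors through $R$, it has $p$-power order. Stably, $T\CP^{k-1}=kL-\R^2$. By Atiyah duality and transversality, $\xi/2$ is therefore represented by $Z=M/T$, where $M$ is a closed, free, $V$-framed $n$-manifold. Pulling back to $S(kL)$ shows that $M$ has framed bordism class $\pm\alpha/2$, and we may take the sign to be $+$. Also $\sign Z=0$, because $\xi$ is torsion.

Now write $S(V\oplus\R)=B\cup B'$, where
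\[
B=D(W\oplus\R)\times S(mL),\qquad B'=S(W\oplus\R)\times D(mL),
\]
and give it the standard $V$-framing, which bounds. Set $P=B\sqcup M$ and $Q=P/T$. We will change $P$ by $V$-framed bordisms relative to $\partial P=\partial B$, keeping the same notation.

Since $\dim W+1\le(n-1)/2$, surgery below the middle dimension \cite[Theorem 1.2]{W} makes $Q\to\CP^\infty$ a $(\dim W+1)$-connected map. The map $\partial Q\to\CP^\infty$ has homotopy fiber $\partial B$, and so is $(\dim W)$-connected. Hence $(Q,\partial Q)$ is $(\dim W)$-connected, and by duality $H^j(Q)=0$ with any coefficients for $j\ge n-1-\dim W=2m-1$. The bundle $P\times_TS(mL)\to Q$ then has a section, i.e., there is an equivariant map $\sigma\colon P\to S(mL)$. Extend the projection $\partial P\to S(W\oplus\R)$ to an equivariant map $\rho\colon P\to D(W\oplus\R)$, and consider
\[
(\rho,\sigma)\colon(P,\partial P)\to(B,\partial B).
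\]
On the boundary this is a fiber preserving map over $S(W\oplus\R)$. Over a fixed point it is an equivariant self map of $S(mL)$, and so has degree one. It is therefore a homotopy equivalence of boundaries.

Thus $Q\to B/T$ has degree one and is a homotopy equivalence on the boundary, and the $V$-framing makes it a normal map. The target is simply connected of dimension $n-1\not\equiv2\bmod4$. The only possible surgery obstruction \cite{Bro} is then $(\sign Q-\sign B/T)/8=\sign Z/8=0$. After further surgery we may assume that $(\rho,\sigma)$ is a homotopy equivalence of pairs.

It follows that $\Sigma=P\cup B'$ is a homotopy sphere with an action of the required kind. It is framed bordant to $S^n\sqcup M$, and hence represents $\alpha/2$. As $b\ge1$, we can form the equivariant connected sum $\Sigma\#\Sigma$ at a fixed point. This sphere represents $\alpha$ and has odd order, so it is $\Sigma_\alpha$.
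\end{proof}

\section{The Smith--Toda complexes}

From now on we assume that either $h=2$ and $p\ge5$, or $h=3$ and $p\ge7$. Put
\[
\ell=2(p^{h-1}-1),\qquad c=p^h-p^{h-1},\qquad U=p^{h-1}L-L^p .
\]
Note that $\dim U=\ell=|v_{h-1}|$ and $2c+\ell=|v_h|$.

Recall the following from \cite{Sm,T,O}. Let $K=V(h-2)$ be the Smith--Toda complex with $BP_*K=N:=BP_*/(p,\dots,v_{h-2})$. It is a homotopy commutative and associative ring spectrum. Its cells have dimensions $0,1$ for $h=2$, and $0,1,q+1,q+2$ for $h=3$. We denote the top dimension by $d$. There is a self map $w$ of $K$ inducing $v_{h-1}$, and its cofiber $X=V(h-1)$ has a self map $v$ inducing $v_h$. The composite of the bottom cell of $X$, the map $v^t$, and the projection to the top cell is $\beta_t$ for $h=2$ and $\gamma_t$ for $h=3$. These classes have order $p$ for all $t\ge1$, cf.\ \cite{MRW}.

We write $\Ext$ for the cohomology of $BP_*BP$-comodules. The estimates we need are standard, cf.\ \cite{R}.

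\begin{lemma}\label{l:vanish}
Let $Y$ be a complex with one cell in each of the dimensions $0,q,\dots,(p-1)q$, on which $(P^1)^{p-1}\ne0$. Then

\noindent $(a)$ $\Ext^{s,u}(N)=0$ for $u<(s-1)pq/2$, and

\noindent $(b)$ $\Ext^{s,u}(N\otimes BP_*Y)=0$ for $u<(s-2)p^2q/2$.
\end{lemma}

\begin{proof}
Filter $N$ by powers of $(p,v_1,v_2,\dots)$, and the quotients by degree. This reduces the claims to the cohomology of $P_*=\F_p[\xi_1,\xi_2,\dots]$ with coefficients in $\F_p$ and in $H_*Y$, respectively.

For the May filtration, the graded algebra of $P_*$ is a tensor product of primitively generated truncated polynomial algebras on the $\xi_i^{p^j}$. Its cohomology has exterior generators $h_{i,j}$ in bidegree $(1,2p^j(p^i-1))$ and polynomial generators $b_{i,j}$ in bidegree $(2,2p^{j+1}(p^i-1))$. All of these except $h_{1,0}$ satisfy $u/s\ge pq/2$, which proves $(a)$.

The comodule $H_*Y$ is the span of $1,\xi_1,\dots,\xi_1^{p-1}$, so in case $(b)$ the generators $h_{1,0}$ and $b_{1,0}$ disappear. All remaining ones except $h_{1,1}$ and $h_{2,0}$ satisfy $u/s\ge p^2q/2$.
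\end{proof}

Now $2\ell+d+1=2q+2$ and $q-h\ge6$ when $h=2$, while $2\ell+d+1<3pq$ and $q-h\ge9$ when $h=3$. Hence for all $s\ge q-h$ we get
\begin{equation}\label{e:range}
\begin{aligned}
\Ext^{s,s+n}(N)&=0 &&\text{if } n\le 2\ell+d+1,\\
\Ext^{s,s+n}(N\otimes BP_*Y)&=0 &&\text{if } n\le 2\ell+d+1+p^{h-1}q .
\end{aligned}
\end{equation}
We will combine this with the sparseness of the Adams--Novikov spectral sequence. Suppose $F$ is finite, $BP_*F$ is concentrated in degrees divisible by $q$, and $\Ext^{s,s+n}(BP_*F)=0$ for $s\ge q-h$. Then
\begin{equation}\label{e:sparse}
\begin{aligned}
&\pi_nF\to BP_nF \text{ is injective} &&\text{if } n\equiv0\bmod q,\\
&\pi_nF=0 &&\text{if } n\equiv1,\dots,h\bmod q .
\end{aligned}
\end{equation}
Applied to $F=K$ cell by cell, this shows that a self map of $K$ of degree $\ell$ is determined by its effect on $BP_*K$. In particular, $w$ is multiplication by an element of $\pi_\ell K$.

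The key construction is

\begin{proposition}\label{p:root}
There is an equivariant map $\tilde w\colon S^U\wedge K\to K$ with underlying map $w$, such that $\tilde wa^{p^{h-1}}=e$. Let
\[
S^U\wedge K\xrightarrow{\ \tilde w\ }K\xrightarrow{\ \iota\ }\Lambda\xrightarrow{\ \partial\ }\Sigma S^U\wedge K
\]
be its cofiber sequence, so that the underlying spectrum of $\Lambda$ is $X$. There is a self map of this sequence with components $w$, $w$ and $z$, and a self map $r$ of $\Lambda$ of degree $cL+\ell$, such that $ra^c=z$ and the underlying map of $r$ is $-v$.
\end{proposition}

\begin{proof}
To make use of sparseness we enlarge the group. Let $\mu\subset\Z_p^\times$ be the group of $(p-1)$-st roots of unity, let $T_p=K(\Z_p,1)$ as a topological abelian group, and set $\Gamma=T_p\rtimes\mu$. Then $\Gamma$ acts on $T_p$ in two ways, $(\theta,\lambda)\zeta=\theta+\lambda\zeta$ and $(\theta,\lambda)\zeta=p\theta+\lambda\zeta$. After $p$-completion, the unreduced suspensions of these actions extend $S^L$, $S^{L^p}$, $a$ and $e$ from $T$ to $\Gamma$. Completion has no effect on finite torsion spectra. It therefore suffices to prove the proposition $\Gamma$-equivariantly, and then restrict to $T$.

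For a $\Gamma$-spectrum $G$, let $G/a^m$ be the cofiber of $a^m\colon S^{-mL}\wedge G\to G$, and let $G(m)$ be the homotopy fixed point spectrum of $G/a^m$. Then $G(m)$ has a finite filtration whose quotients are the $\mu$-invariant summands of $S^{-jL}\wedge G$, $0\le j<m$. Observe that $\mu$ acts on the homology of both $S^L$ and $S^{L^p}$ by the tautological character. We will compute $BP$-Hurewicz images on $\CP^{m-1}$, using the standard orientation $x$ and the Araki generators. There $a$ and $e$ have the images $x$ and $[p](x)$, and with coefficients in $N$,
\begin{equation}\label{e:pseries}
[p](x)=x^{p^{h-1}}\bigl(v_{h-1}+v_hx^c+\text{higher terms}\bigr).
\end{equation}

We first construct $\tilde w$. The spectrum $(S^{L^p}\wedge K)(p^{h-1})$ is built from the $\Sigma^{-iq}K$ with $0\le iq<\ell$. By \eqref{e:range} and \eqref{e:sparse}, its $\pi_0$ is detected by $BP$, so the image of $e$ in it vanishes by \eqref{e:pseries}. Thus $e$ is divisible by $a^{p^{h-1}}$ in the ring spectrum $K$, and we let $\tilde w$ be multiplication by a quotient. Since $x$ is not a zero divisor in $N[[x]]$, this quotient has Hurewicz image $v_{h-1}+v_hx^c+\cdots$. In particular, the underlying map of $\tilde w$ is $w$. As $K$ is commutative, $w$ commutes with $\tilde w$, and we choose any $z$ completing the self map of the cofiber sequence.

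Next we claim that a map $\Sigma^\ell\Lambda\to\Lambda/a^{c+1}$ is null if its restriction to the bottom cell has trivial Hurewicz image. For $\epsilon=-1,0,1$ we have
\[
(S^{\epsilon U}\wedge K)(c+1)=K\wedge C_\epsilon ,
\]
where $C_\epsilon$ is dual to the $\mu$-invariant summand of $(\CP^c)^{-\epsilon U}$. The cohomology of this summand has the basis $x^{i(p-1)}u$, $0\le i\le p^{h-1}$, where $u$ is the Thom class. Modulo $p$ we have $P^1u=0$, and hence
\[
P^1(x^{i(p-1)}u)=-i\,x^{(i+1)(p-1)}u .
\]
Therefore $C_\epsilon$ is built from one cell, of dimension $\epsilon\ell\ge-\ell$, and suspensions of complexes $Y$ as in Lemma \ref{l:vanish}, with bottom cells in dimensions $\ge-\ell-p^{h-1}q$. By \eqref{e:range}, the groups $\Ext^{s,s+n}(BP_*(K\wedge C_\epsilon))$ vanish for $s\ge q-h$ and $n\le\ell+d+1$.

Now $v_{h-1}$ is not a zero divisor on $N$, so $\tilde w$ induces injections $BP_*(K\wedge C_{\epsilon+1})\to BP_*(K\wedge C_\epsilon)$. For $\epsilon=0$ and $\epsilon=-1$ the cokernels are the $BP$-homology of
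\[
F=\Lambda(c+1)\qquad\text{and}\qquad F'=(S^{-U}\wedge\Lambda)(c+1).
\]
By the long exact sequence for $\Ext$, \eqref{e:sparse} applies to $F$ and $F'$ for all $n\le\ell+d+1$. The cells of $\Lambda$ are the $S^\delta$ and $S^{U+\delta+1}$, where $\delta$ runs through the dimensions of the cells of $K$. They contribute the groups $\pi_{\ell+\delta}F$ and $\pi_{\ell+\delta+1}F'$. All of these vanish except $\pi_\ell F$, which is detected by $BP$. This proves the claim.

Finally, consider the square
\[
\begin{array}{ccc}
S^{-cL}\wedge\Lambda&\xrightarrow{\ a^c\ }&\Lambda\\
\downarrow&&\downarrow\\
S^{-cL}\wedge\Lambda/a&\xrightarrow{\ a^c\ }&\Lambda/a^{c+1}.
\end{array}
\]
It is homotopy cartesian, since both rows have cofiber $\Lambda/a^c$. Maps from $\Sigma^\ell\Lambda$ to its lower left corner are the $\mu$-invariant self maps of $X$ of degree $\ell+2c$. The group $\mu$ has order prime to $p$, and acts trivially on the homology of $S^{cL}$ and of all cells of $\Lambda$. So every such self map is invariant, and $-v$ defines a map to this corner.

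The map $z$ goes to the upper right corner. In $\Lambda/a^{c+1}$, the images of $z$ and $-v$ restrict on the bottom cell to classes with Hurewicz images $v_{h-1}$ and $-v_hx^c$. These agree, because $BP_*F$ is the cokernel of $v_{h-1}+v_hx^c$. By the claim the two images are equal, and the pair $(z,-v)$ lifts to the desired map $r$.
\end{proof}

We are now in a position to prove our first main result.

\begin{theorem}\label{t:gamma}
For $p\ge7$ and every $t\ge1$, the very exotic sphere $\Sigma_{\gamma_t}$ admits a smooth effective circle action. Its tangent representation at a fixed point is
\[
p^2\bigl(t(p-1)-1\bigr)L\oplus L^p\oplus\R^{t(p+1)q-q-3}.
\]
\end{theorem}

\begin{proof}
Take $h=3$. Let $y$ be the restriction of $\partial r^t\iota$ to the bottom cell of $K$, and $g$ the projection of $K$ to its top cell. The underlying class of $gy$ is $\pm\gamma_t$, and
\[
\partial r^t\iota\, a^{tc}=\partial z^t\iota=\partial\iota\, w^t=0 .
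\]
The degree of $gy$ is $V=tcL+t\ell-U-1-d$, which is the representation in the statement. In the notation of Proposition \ref{p:surgery} we have $A=1$, $b\ge1$, and
\[
\dim W+3\le t(p+1)q\le t(p^2-p-2)q\le tp^2q-2p^2=2m .
\]
Since $\dim V\equiv1\bmod4$, that proposition applies.
\end{proof}

\begin{remark}
For $h=2$ the same proof gives an action on $\Sigma_{\beta_t}$, $p\ge5$, with tangent representation $p(t(p-1)-1)L\oplus L^p\oplus\R^{tq-2}$. This recovers the case of the primary $\beta$-family without the use of Mahowald invariants.
\end{remark}

\section{Periodic families}

Sparseness is of no use for larger Moore spectra. Instead we will show that the existence of maps like $\tilde w$ and $r$ is a generic property.

Recall that a self map of a finite spectrum is a \textit{$v_n$-self map} if it is an isomorphism in $K(n)$-homology, and nilpotent in the other Morava $K$-theories. We take these to have positive even degree. By \cite{HS}, every finite spectrum of type $\ge n$ has one, any two of them have a common power, and suitable powers commute with any given map. Moreover, the thick subcategory generated by a spectrum of type $n$ consists of all finite spectra of type $\ge n$.

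Let $\cD$ be the thick subcategory of spectra with $T$-action generated by the twists of finite spectra of type $\ge h-1$. Its objects are dualizable, their identity maps have $p$-power order, and $\cD$ is closed under smash products and the duality functor $D$. We will make repeated use of three simple facts.

\smallskip
\noindent (F1) If $x$ and $y$ are commuting self maps of the same degree of an object of $\cD$, and $x-y$ is nilpotent, then $x^{p^i}=y^{p^i}$ for large $i$. This follows from the binomial formula.

\smallskip
\noindent (F2) If two components of a self map of a cofiber sequence are null, then the third has square zero.

\smallskip
\noindent (F3) Let $G\in\cD$. If $G\wedge K$ lies in a thick subcategory closed under twists, then so does $G$. If $\delta$ is a self map of $G$ and $\delta\wedge K$ is nilpotent, then so is $\delta$.

\smallskip
To see (F3), note that in either case the $H\in\cD$ which may be substituted for $K$ form a thick subcategory closed under twists. This is then all of $\cD$. Now take $H=DG\wedge G$, and use the fact that $G$ is a retract of $G\wedge DG\wedge G$, by maps under which $\delta^i\wedge1\wedge1$ induces $\delta^i$.

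Call a self map $z$ of $G\in\cD$, of positive even integer degree, \textit{admissible} if $z\wedge1$ and $1\wedge w_P$ have a common power on $G\wedge P$, for every finite $P$ of type $\ge h-1$ and every $v_{h-1}$-self map $w_P$ of $P$. By \cite{HS}, the $v_{h-1}$-self maps of spectra with trivial action are admissible. Clearly, so are powers, twists, duals and retracts of admissible maps.

\begin{lemma}\label{l:admissible}
$(a)$ If two components of a self map of a cofiber sequence in $\cD$ are admissible, so is the third.

\noindent $(b)$ If $z_1$ and $z_2$ are admissible self maps of $G_1$ and $G_2$, then $Dz_1\wedge1$ and $1\wedge z_2$ have a common power on $DG_1\wedge G_2$. In particular, suitable powers of $z_1$ and $z_2$ commute with all maps $G_1\to G_2$.
\end{lemma}

\begin{proof}
For $(a)$, smash with $P$ and pass to powers, so that the two given components agree with a power of $1\wedge w_P$. Then apply (F2) and (F1). In $(b)$, both maps have a power in common with $1\wedge1\wedge w$ after smashing with $K$. So the difference of suitable powers is nilpotent by (F3), and (F1) applies.
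\end{proof}

A \textit{root of the first kind} on $G\in\cD$ is a self map $r$ of degree $kU$, $k\ge1$, such that $ra^{kp^{h-1}}=e^k$ and the underlying map is a $v_{h-1}$-self map. A \textit{root of the second kind} is a self map $r$ of degree $k(cL+\ell)$, $k\ge1$, such that $ra^{kc}$ is admissible and the underlying map is a $v_h$-self map. Powers of roots are roots. By Proposition \ref{p:root} and Lemma \ref{l:admissible}$(a)$, $K$ has a root of the first kind, and $\Lambda$ has one of the second.

\begin{proposition}\label{p:thick}
For roots of either fixed kind, the following hold.

\noindent $(a)$ If $r_1$ and $r_2$ are roots on $G_1$ and $G_2$, then suitable powers of them commute with all maps $G_1\to G_2$.

\noindent $(b)$ The objects of $\cD$ that have a root form a thick subcategory closed under twists.
\end{proposition}

\begin{proof}
Consider the commuting self maps $x=Dr_1\wedge1$ and $y=1\wedge r_2$ of $DG_1\wedge G_2$. After passing to powers, they have the same degree, and by \cite{HS} the same underlying map. We may also assume that $xa^M=ya^M$ for some $M$. For the first kind both sides are a power of $e$, and for the second this is Lemma \ref{l:admissible}$(b)$. Thus $x-y=a\delta$ for some $\delta$, and
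\[
(x-y)^{M+1}=\delta^Ma^M(x-y)=0 .
\]
By (F1), $x$ and $y$ have a common power, which proves $(a)$.

Twists of roots are roots. By $(a)$, a power of a root commutes with any given idempotent, and so restricts to a root on the corresponding retract. It remains to consider a cofiber sequence $G_1\to G_2\to G_3$ with roots $r_1$ and $r_2$ on the first two terms. By $(a)$ we may assume that they extend to a self map of the sequence, with third component $r_3$. By the five lemma and (F2), the underlying map of $r_3$ is a $v_{h-1}$-, respectively $v_h$-self map. For the first kind, $r_3a^{kp^{h-1}}-e^k$ has square zero by (F2), so a power of $r_3$ is a root by (F1). For the second kind, $r_3a^{kc}$ is admissible by Lemma \ref{l:admissible}$(a)$.
\end{proof}

This yields the following extension of Theorem \ref{t:gamma}.

\begin{theorem}\label{t:periodic}
Assume $h=2$ and $p\ge5$, or $h=3$ and $p\ge7$. Let $R$ be a finite spectrum of type $h-1$, let $w_0$ be a $v_{h-1}$-self map of $R$ with cofiber sequence
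\[
\Sigma^{|w_0|}R\xrightarrow{\ w_0\ }R\xrightarrow{\ i\ }X_0\xrightarrow{\ j\ }\Sigma^{|w_0|+1}R,
\]
and let $v_0$ be a $v_h$-self map of $X_0$. Let $f$ be a map from a sphere to $R$, and $g$ a map from $R$ to a sphere. Then there is an integer $\nu\ge1$ with the following property. For every $t\ge1$ such that
\[
\alpha_t=g\,j\,v_0^{\,t\nu}\,i\,f
\]
has degree $\not\equiv3\bmod4$, the homotopy sphere $\Sigma_{\alpha_t}$ admits a smooth effective circle action.
\end{theorem}

\begin{proof}
Since $R$ lies in the thick subcategory generated by $K$, it has a root $\tilde w_R$ of the first kind, of degree $AU$ say. By Proposition \ref{p:thick}$(a)$ and \cite{HS}, we may replace it by a power and assume that $\tilde w_R\wedge1=1\wedge\tilde w^A$ on $R\wedge K$, and that the underlying map of $\tilde w_R$ is $w_0^{\,l}$ for some $l\ge1$. Let
\[
S^{AU}\wedge R\xrightarrow{\ \tilde w_R\ }R\xrightarrow{\ \iota\ }\Lambda_R\xrightarrow{\ \partial\ }\Sigma S^{AU}\wedge R
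\]
be its cofiber sequence. Then $\Lambda_R\wedge K$ is the smash product of $R$ with the cofiber of $\tilde w^A$, and hence is built from twists of $\Lambda$. By Proposition \ref{p:thick}$(b)$ and (F3), $\Lambda_R$ has a root $r$ of the second kind, of degree $k(cL+\ell)$ say.

Both $ra^{kc}$ and $w_0$ are admissible. By Lemma \ref{l:admissible}$(b)$, after passing to a power of $r$ we have $ra^{kc}\iota=\iota w_0^{\,l'}$ for some $l'$. Consequently
\begin{equation}\label{e:torsion}
\partial r^t\iota\,a^{tkc}=0\qquad\text{for all }t\ge1 .
\end{equation}

We indicate underlying maps by a bar. The underlying spectrum of $\Lambda_R$ is the cofiber of $w_0^{\,l}$. It therefore has a map $\pi$ to $X_0$ with $\pi\bar\iota=i$ and $j\pi=w_0^{\,l-1}\bar\partial$. Passing to a further power of $r$, we get $\pi\bar r=v_0^{\,\nu}\pi$ for some $\nu$. Then $jv_0^{\,t\nu}i=w_0^{\,l-1}\bar\partial\,\bar r^{\,t}\,\bar\iota$, so $\alpha_t$ is the underlying class of $gy$, where
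\[
y=w_0^{\,l-1}\,\partial r^t\iota\, f .
\]
By \eqref{e:torsion}, $y$ is killed by a power of $a$. The degree of $gy$ is
\[
V=(tkc-Ap^{h-1})L\oplus AL^p\oplus\R^{tk\ell+b_0},
\]
where $A$ and $b_0$ depend neither on $t$ nor on $k$. Since $2c>\ell$, one more passage to a power of $r$ ensures that the inequalities of Proposition \ref{p:surgery} hold for all $t\ge1$. This completes the proof.
\end{proof}

When $X_0$ is a generalized Moore spectrum of type $h$, and $f$ and $g$ are given by the bottom and top cells, the $\alpha_t$ form its Greek letter family. Their degrees are congruent to $-h$ modulo $4$, so the restriction on the degree is vacuous. For $h=2$ the orders of these classes are known, and we obtain

\begin{corollary}\label{c:beta}
Let $p\ge5$, and let $S/(p^i,v_1^j)$ be a generalized Moore spectrum. Then there is a $k\ge1$ such that, for every $t\ge1$, the divided $\beta$-element $\beta_{tk/j,i}$ detects a very exotic sphere of order $p^i$ which admits a smooth effective circle action.
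\end{corollary}

\begin{proof}
Apply Theorem \ref{t:periodic} with $R=S/p^i$ and a map $v_0$ that induces a power of $v_2$, and let $v_0^{\,\nu}$ induce $v_2^k$. Then $\alpha_t$ is killed by $p^i$, and is detected on the Adams--Novikov $2$-line by $\beta_{tk/j,i}$. This element has order $p^i$ by \cite{MRW}, and no differential hits the $2$-line.
\end{proof}

The restrictions on $h$ and $p$ were needed only to produce the one example in Proposition \ref{p:root}. The arguments of this section work at any height and any odd prime, as soon as such an example is available. This leads to

\begin{problem}
For $h\ge4$, is there a finite spectrum of type $h-1$ with a root of the first kind whose cofiber has a root of the second kind?
\end{problem}

\end{document}
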